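\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\XX}{\mathbb X}
\newcommand{\bx}{\mathbf x}
\newcommand{\dir}{\mathsf{Dir}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\rs}{\mathord{\upharpoonright}}

\begin{document}

\begin{frontmatter}

\title{Maximal compactness, well-filtered spaces and a negative answer to Cameron's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a compact $T_1$ space $\XX$ that is not a continuous image of any compact well-filtered space. In particular, the topology of $\XX$ is not contained in any maximal compact topology. This answers Cameron's problem of 1977 in the negative, contrary to an announced positive solution, and also answers a problem of K\"unzi and van der Zypen on continuous images of maximal compact spaces. In the other direction, we prove that every compact Fr\'echet topology is contained in a maximal compact topology, which settles the second countable case raised by the same authors. We also show that every compact topology has a compact refinement in which all compact sets of cardinality less than $2^{\aleph_0}$ are closed. The corresponding statement fails for compact sets of any given cardinality $\kappa\geq 2^{\aleph_2}$.
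\end{abstract}

\end{frontmatter}

\section{Introduction}

A compact topology is \emph{maximal compact} if no strictly finer topology is compact. Compact Hausdorff topologies have this property, and by a theorem of Ramanathan \cite{Ramanathan} a compact topology has it iff all its compact sets are closed. A compact space need not have a finer compact Hausdorff topology, and need not even be a continuous image of a compact Hausdorff space (see \cite{Stone}). In 1977, Cameron \cite[Question 5-1]{Cameron} asked whether every compact topology is contained in a maximal compact one. Zorn's Lemma does not apply, since the supremum of a chain of compact topologies may fail to be compact.

K\"unzi and van der Zypen \cite{KZ} gave a positive answer for sober $T_1$ spaces, solved the analogous problem for sequential compactness, and proved that every compact topology has a compact refinement in which the countable compact sets are closed. They asked whether Cameron's problem has a positive answer for locally compact, or for second countable, spaces \cite[Problem 1]{KZ}; whether every compact space is at least a continuous image of a maximal compact space \cite[Problem 2]{KZ}; and whether, for a given uncountable cardinal $\kappa$, some compact refinement has all its compact sets of cardinality $\kappa$ closed \cite[Problem 4]{KZ}. A positive solution of Cameron's problem was then announced by Kov\'ar \cite{Kovar}. Our main result contradicts that statement. We use nothing from \cite{Kovar}, and we do not attempt to locate the step of its argument that fails.

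In this paper, we construct a compact $T_1$ space $\XX$ such that every compact space mapping continuously onto $\XX$ contains a descending $\omega_1$-chain of nonempty compact saturated sets with empty intersection (Theorem \ref{main}). Hence $\XX$ is not a continuous image of a compact well-filtered space, and both Cameron's problem and \cite[Problem 2]{KZ} have negative answers. The same holds for \cite[Problem 4]{KZ} whenever $\kappa\geq 2^{\aleph_2}$. No axioms beyond ZFC are used.

We then prove some positive results, which limit how simple such a space can be. Using minimal closed sets as in the topological Rudin's Lemma \cite{HK}, we show that every compact Fr\'echet topology, and so every compact second countable topology, is contained in a maximal compact one. We also answer \cite[Problem 4]{KZ} positively for all $\kappa<2^{\aleph_0}$. Together with an argument of Xu, Shen, Xi and Zhao \cite{XSXZ}, this gives every compact topology a compact $\omega$-well-filtered refinement, so the chain in the main theorem cannot be made countable.

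\section{Preliminary}

This section fixes the terminology and lists the known results that will be needed.

Compactness includes no separation axiom. A \emph{refinement} of a topology $\tau$ is a topology on the same set that contains $\tau$. A space is a \emph{KC-space} if its compact subsets are closed, and is \emph{Fr\'echet} if each point in the closure of a set $M$ is a limit of a sequence in $M$. We write FIP for the finite intersection property. Alexander's subbase theorem is used in the following form: a space is compact if every subfamily of a given closed subbase that has the FIP has nonempty intersection. Ordinals carry the order topology.

For a subset $K$ of a space $Y$, let $\ua K$ be the intersection of the open sets containing $K$. The set $K$ is \emph{saturated} if $K=\ua K$. If $K$ is compact, then so is $\ua K$. In a $T_1$ space all sets are saturated. A $T_0$ space is \emph{well-filtered} if an open set that contains the intersection of a filtered family of compact saturated sets always contains a member of the family. It is \emph{$\omega$-well-filtered} if this holds for descending sequences of compact saturated sets \cite{XSXZ}. Sober spaces are well-filtered (see \cite{redbook}). So are compact KC-spaces, because their compact sets are closed.

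\begin{lemma}\label{ramanathan}\emph{(\cite{Ramanathan})}
A space is maximal compact iff it is a compact KC-space.
\end{lemma}

\begin{lemma}\label{kz}\emph{(\cite[Proposition 4]{KZ})}
Let $(Y,\tau)$ be a compact space in which every filtered family of nonempty compact subsets has nonempty intersection. Then $\tau$ is contained in a maximal compact topology.
\end{lemma}

The next lemma is the filtered form of the topological Rudin's Lemma of Heckmann and Keimel.

\begin{lemma}\label{rudin}\emph{(cf. \cite{HK})}
Let $\mathcal K$ be a filtered family of nonempty compact subsets of a space $Y$. Then there is a minimal closed set $C$ meeting all members of $\mathcal K$, and $K\cap C$ is dense in $C$ for each $K\in\mathcal K$.
\end{lemma}
\begin{proof}
By compactness, the closed sets meeting all members of $\mathcal K$ are closed under intersections of chains, so Zorn's Lemma gives $C$. As $\mathcal K$ is filtered, $\cl(K\cap C)$ also meets all members of $\mathcal K$, and hence equals $C$.
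\end{proof}

We denote the Cantor set by $2^\omega$. A \emph{perfect} set is a nonempty closed subset of $2^\omega$ without isolated points. By the Cantor--Bendixson theorem, the condensation points of an uncountable subset of $2^\omega$ form a perfect set. The following fact is Bernstein's classical construction (cf. \cite{Kechris}).

\begin{lemma}\label{bernstein}
If $|W|=\aleph_1$, then $2^\omega$ has a partition $\{B_w : w\in W\}$ such that every $B_w$ meets every perfect set.
\end{lemma}
\begin{proof}
There are $2^{\aleph_0}$ perfect sets, each of cardinality $2^{\aleph_0}$. So by recursion we can choose pairwise distinct points $c_{P,w}\in P$, one for each perfect set $P$ and each $w\in W$. Put $c_{P,w}$ into $B_w$, and put all unused points into one of the sets $B_w$.
\end{proof}

\section{The space $\XX$ and its stable sets}

In this section, we define $\XX$ and show that its compact subsets have strong closure properties. The points of $\XX$ are the branches of a tree, and limits are prescribed for certain sequences of branches. Declaring sequences together with chosen limits to be closed is a device from \cite{vanDouwen, KZ}. The limits are chosen so that countable sets can generate very large sets, an idea familiar from the $\omega$-J\'onsson functions of Erd\H{o}s and Hajnal \cite{EH} and from the Kunen line \cite{JKR}.

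Fix disjoint sets $I$ and $J$ of cardinality $\aleph_1$, whose elements are called \emph{letters}. Fix a \emph{level} function $\ell : I\cup J\longrightarrow\omega_1$ that takes each value uncountably often on $I$ and uncountably often on $J$. For $\alpha<\omega_1$, let
$$I_\alpha=\{i\in I : \ell(i)\geq\alpha\},\qquad J_\alpha=\{j\in J : \ell(j)\geq\alpha\},$$
and fix a letter $j_\alpha\in J_\alpha$. Let $W=I\cup J\cup(I\times J)$, regarded as a set of words of length one or two, and let $\{B_w : w\in W\}$ be as in Lemma \ref{bernstein}. For each letter $a$, fix a point $r(a)\in B_a$. Then $r$ is injective.

For transfinite sequences $x$ and $y$, we write $|x|$ for the length of $x$, $x\rs\eta$ for its restriction to $\eta$, $xy$ for the concatenation, and $x\wedge y$ for the longest common initial segment. The relation $x\subseteq y$ means that $x$ is an initial segment of $y$. Let $T=I^{<\omega_2}$ be the set of all sequences in $I$ of length less than $\omega_2$. The union of a chain of at most $\aleph_1$ members of $T$ belongs to $T$. Define
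$$\XX=\{tj : t\in T,\ j\in J\}\cup I^{\omega_2}.$$
If $x,y\in\XX$ are distinct, then $x\wedge y\in T$, and $x$ and $y$ have different letters at position $|x\wedge y|$.

For $t\in T$, let $[t]=\{x\in\XX : t\subseteq x\}$. Every $x\in[t]$ is longer than $t$, so we may define
$$\rho_t(x)=\min\{\ell(x(\eta)) : |t|\leq\eta<|x|\},\qquad E(t,\alpha)=\{x\in[t] : \rho_t(x)\geq\alpha\}\quad(\alpha<\omega_1).$$
For fixed $t$, the sets $E(t,\alpha)$ form a descending chain of nonempty sets with empty intersection. For $s,t\in T$, write $s\leq_\alpha t$ if $s\subseteq t$ and $t(\eta)\in I_\alpha$ whenever $|s|\leq\eta<|t|$. If $s\leq_\alpha t$ and $\alpha\leq\beta$, then $E(t,\beta)\subseteq E(s,\alpha)$.

\begin{definition}\label{regular}
Let $\bx=(x_n)_{n<\omega}$ be an injective sequence in $\XX$, and put
$$s_n=x_n\wedge x_{n+1},\qquad a_n=x_n(|s_n|),\qquad \alpha_n=\rho_{s_n}(x_n).$$
We call $\bx$ a \emph{fan} if $x_m\wedge x_n$ is the same for all $m<n$, and a \emph{comb} if $|s_0|<|s_1|<\cdots$. In both cases the $s_n$ form a chain, and $s=\bigcup_n s_n\in T$ is called the \emph{root} of $\bx$. A fan or comb is \emph{regular} if $(\alpha_n)$ is nondecreasing and $(r(a_n))$ converges in $2^\omega$.

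For a regular $\bx$, let $\alpha=\sup_n\alpha_n$, and let $w\in W$ be the word with $\lim_n r(a_n)\in B_w$. Define
$$\lambda(\bx)=\begin{cases}
sw & \mbox{if } w\in J_\alpha,\\
sw & \mbox{if } \bx \mbox{ is a fan and } w\in I_\alpha\times J_\alpha,\\
sj_\alpha & \mbox{otherwise.}
\end{cases}$$
\end{definition}

\begin{remark}\label{basic}
\begin{enumerate}[\rm (1)]
\item In a fan or comb, $x_n\wedge x_m=s_n$ for all $m>n$. So a subsequence is of the same kind and has the same root, and the data $s_n,a_n,\alpha_n$ attached to a term do not change. In particular, every subsequence of a regular sequence is regular and has the same value of $\lambda$.
\item We always have $\lambda(\bx)\in E(s,\alpha)$. If $\bx$ is a comb, then $\lambda(\bx)=sj$ for some $j\in J$.
\item If $t_0\subsetneq t_1\subsetneq\cdots$ in $T$ and $j\in J$, then $\bx=(t_nj)_{n<\omega}$ is a regular comb with $\lambda(\bx)=(\bigcup_n t_n)j$. Indeed, here $a_n=j$, $\alpha=\ell(j)$ and $r(j)\in B_j$.
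\end{enumerate}
\end{remark}

\begin{lemma}\label{subsequence}
Every injective sequence in $\XX$ has a regular subsequence.
\end{lemma}
\begin{proof}
Colour a triple $k<m<n$ according to whether $|x_k\wedge x_m|$ is less than, equal to, or greater than $|x_m\wedge x_n|$. By Ramsey's theorem we may assume that all triples have the same colour. The third colour would give an infinite decreasing sequence of ordinals. The first gives a comb. With the second, all the ordinals $|x_m\wedge x_n|$ ($m<n$) are equal, which gives a fan. Every sequence of ordinals has a nondecreasing subsequence, and $2^\omega$ is sequentially compact. So by Remark \ref{basic}(1), a further subsequence is regular.
\end{proof}

\begin{definition}\label{topology}
The topology of $\XX$ is the one having the following sets as a closed subbase:
\begin{enumerate}[\rm (a)]
\item $[t]$, for $t\in T$;
\item $S(\bx)=\{x_n : n<\omega\}\cup\{\lambda(\bx)\}$, for regular sequences $\bx$;
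\item $R(s,t,j)=\{uj : s\subseteq u\subseteq t\}$, for $s\subseteq t$ in $T$ and $j\in J$.
\end{enumerate}
\end{definition}

For $H\subseteq\XX$, $b\in T$ and $j\in J$, let $D(H,b,j)=\{\eta\leq|b| : (b\rs\eta)j\in H\}$.

\begin{definition}\label{stabledef}
A set $H\subseteq\XX$ is \emph{stable} if it satisfies the following conditions:
\begin{enumerate}
\item[(S1)] $\lambda(\bx)\in H$ for every regular sequence $\bx$ in $H$.
\item[(S2)] $D(H,b,j)$ is closed in $|b|+1$ for all $b\in T$ and $j\in J$.
\item[(S3)] If $x\in I^{\omega_2}$ and $H$ meets $[x\rs\eta]$ for all $\eta<\omega_2$, then $x\in H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{stable}
\begin{enumerate}[\rm (1)]
\item Intersections of stable sets are stable.
\item Singletons, the subbasic closed sets and the sets $E(t,\gamma)$ are stable.
\item A descending sequence of nonempty stable sets has nonempty intersection.
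\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate from the definition.

(2): Singletons are clearly stable. We check the three conditions for the other sets.

(S1). The root of a regular sequence in $[t]$ extends $t$, so its value lies in $[t]$. If $\bx$ lies in $E(t,\gamma)$, then $t\leq_\gamma s$ and $\gamma\leq\alpha$ in the notation of Definition \ref{regular}, so $\lambda(\bx)\in E(s,\alpha)\subseteq E(t,\gamma)$. A regular sequence in $S(\bx)$ has a common subsequence with $\bx$, so its value is $\lambda(\bx)$. A regular sequence in $R(s,t,j)$ has a subsequence $(u_nj)$ with $u_0\subsetneq u_1\subsetneq\cdots$, so its value is $(\bigcup_n u_n)j\in R(s,t,j)$ by Remark \ref{basic}(3).

(S2). Let $b\in T$ and $k\in J$. If $H$ is $[t]$, $E(t,\gamma)$ or $R(s,t,j)$, then $D(H,b,k)$ is empty or a closed interval. If $H=S(\bx)$, then $D(H,b,k)$ is countable. Each of its limit points is therefore the supremum of a strictly increasing $\omega$-sequence of its members, and belongs to it by (S1) and Remark \ref{basic}(3).

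(S3). If $E(t,\gamma)$ meets every $[x\rs\eta]$, then $t\leq_\gamma x\rs\eta$ for all $\eta\geq|t|$, so $x\in E(t,\gamma)$. This covers $[t]=E(t,0)$ as well. The remaining sets $H$ have cardinality at most $\aleph_1$. If $x\notin H$, then $\{|x\wedge y| : y\in H\}$ is bounded in $\omega_2$, so $H$ misses some $[x\rs\eta]$.

(3): Let $H_0\supseteq H_1\supseteq\cdots$ be nonempty and stable, and choose $x_n\in H_n$. A point that occurs infinitely often lies in every $H_n$. If there is no such point, then $(x_n)$ has a regular subsequence by Lemma \ref{subsequence}. Its value lies in every $H_n$ by (S1) applied to its tails.
\end{proof}

\begin{proposition}\label{compact}
$\XX$ is a compact $T_1$ space, and every compact subset of $\XX$ is stable.
\end{proposition}
\begin{proof}
We have $\{tj\}=R(t,t,j)$, and $\{x\}=\bigcap_{\eta<\omega_2}[x\rs\eta]$ for $x\in I^{\omega_2}$. So $\XX$ is $T_1$. Let $\mathcal A$ be a family of subbasic closed sets with the FIP. Its members are stable by Lemma \ref{stable}(2).

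Case 1: Some $S(\bx)$ belongs to $\mathcal A$. If a member of $\mathcal A$ has finite intersection with $S(\bx)$, then $\bigcap\mathcal A\neq\emptyset$ by the FIP. Otherwise every member contains a subsequence of $\bx$, and hence contains $\lambda(\bx)$.

Case 2: Some $R(s,t,j)$ belongs to $\mathcal A$. The traces of the sets $D(F,t,j)$, $F\in\mathcal A$, on the compact interval $\{\eta : |s|\leq\eta\leq|t|\}$ are closed and have the FIP. A common point $\eta$ gives $(t\rs\eta)j\in\bigcap\mathcal A$.

Case 3: All members of $\mathcal A$ have the form $[t]$. These $t$ form a chain. Let $b$ be its union. If $b\in T$, then $\bigcap\mathcal A=[b]\neq\emptyset$. Otherwise $b\in I^{\omega_2}$ and $b\in\bigcap\mathcal A$.

Thus $\XX$ is compact. Now let $K\subseteq\XX$ be compact. If a chain of closed sets has intersection $\{x\}$ and all its members meet $K$, then $x\in K$. For (S1), apply this to the sets $S(\bx')$, where $\bx'$ runs over the tails of $\bx$. For (S2), given a limit point $\eta$ of $D(K,b,j)$, apply it to the sets $R(b\rs\xi,b\rs\eta,j)$, $\xi<\eta$. For (S3), apply it to the sets $[x\rs\eta]$, $\eta<\omega_2$.
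\end{proof}

For $H\subseteq\XX$, $s\in T$ and $\beta<\omega_1$, define the sets of \emph{directions} of $H$ at $s$ by
$$\dir_\beta(H,s)=\{x(|s|) : x\in H\cap[s],\ \rho_s(x)\leq\beta\},\qquad \dir(H,s)=\bigcup_{\beta<\omega_1}\dir_\beta(H,s).$$

\begin{lemma}\label{spread}
Let $H$ be a stable set and $s\in T$.
\begin{enumerate}[\rm (1)]
\item If $r(\dir_\beta(H,s))$ has uncountable closure in $2^\omega$, in particular if $\dir_\beta(H,s)$ is uncountable, then $E(s,\beta)\subseteq H$.
\item If $\dir(H,s)$ is uncountable, then $E(s,\beta)\subseteq H$ for some $\beta<\omega_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): We first show that $sw\in H$ for every $w\in J_\beta\cup(I_\beta\times J_\beta)$. The closure of $r(\dir_\beta(H,s))$ contains a perfect set $P$. Choose $c\in P\cap B_w$, and then distinct letters $a_n\in\dir_\beta(H,s)$ with $r(a_n)\to c$. Take $x_n\in H\cap[s]$ with $x_n(|s|)=a_n$ and $\rho_s(x_n)\leq\beta$. These points form a fan with root $s$. For a regular subsequence, the ordinal $\alpha$ of Definition \ref{regular} is at most $\beta$, so its value is $sw$. Hence $sw\in H$ by (S1).

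Next we show by induction on $|t|$ that $tj\in H$ whenever $s\leq_\beta t$ and $j\in J_\beta$. The case $t=s$ has just been proved. Suppose that $t=ui$ with $s\leq_\beta u$ and $i\in I_\beta$. By the induction hypothesis, $\dir_\beta(H,u)$ contains the uncountably many letters of $J$ of level $\beta$. The first paragraph, applied at $u$, gives $uij\in H$. If $|t|>|s|$ is a limit ordinal, then $tj\in H$ by (S2).

Finally, let $x\in E(s,\beta)\cap I^{\omega_2}$. Then $(x\rs\eta)j_\beta\in H$ for all $\eta\geq|s|$, so $x\in H$ by (S3).

(2): Choose a countable set $M\subseteq\dir(H,s)$ such that $r(M)$ is dense in $r(\dir(H,s))$. Then $M\subseteq\dir_\beta(H,s)$ for some $\beta<\omega_1$, and (1) applies.
\end{proof}

\section{Compact preimages of $\XX$ and Cameron's problem}

In this section, we prove that no compact space mapping continuously onto $\XX$ is well-filtered. We begin with a class of stable sets with respect to which $E(t,\gamma)$ behaves like a compact set.

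\begin{definition}
Let $t\in T$ and $\gamma<\omega_1$. A stable set $G$ is \emph{$(t,\gamma)$-full} if for all $s\in T$ with $t\leq_\gamma s$ and all $\beta<\omega_1$,
$$E(s,\beta)\subseteq G\ \Rightarrow\ E(s,\gamma)\subseteq G.$$
\end{definition}

\begin{lemma}\label{full}
Let $\mathcal G$ be a family of $(t,\gamma)$-full sets such that $\mathcal G\cup\{E(t,\gamma)\}$ has the FIP. Then $E(t,\gamma)\cap\bigcap\mathcal G\neq\emptyset$.
\end{lemma}
\begin{proof}
Extend $\mathcal G\cup\{E(t,\gamma)\}$ to a maximal family $\mathcal F$ of stable sets with the FIP. By maximality, $\mathcal F$ is closed under finite intersections, and a stable set that meets all members of $\mathcal F$ belongs to $\mathcal F$. By Lemma \ref{stable}(3), a countable intersection of members of $\mathcal F$ meets all members of $\mathcal F$. So $\mathcal F$ is closed under countable intersections. It follows that if countably many stable sets cover a member of $\mathcal F$, then one of them belongs to $\mathcal F$. If $\mathcal F$ contains a singleton, we are done. Assume that it does not.

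The nodes $u\in T$ with $[u]\in\mathcal F$ form a chain containing $t$. Let $b$ be its union. Then $[b\rs\eta]\in\mathcal F$ for all $\eta<|b|$. If $|b|=\omega_2$, then $b\in\bigcap\mathcal F$ by (S3). So assume that $b\in T$. Each $[u]\in\mathcal F$ meets $E(t,\gamma)$, and hence $t\leq_\gamma b$. Put $j=j_\gamma$. Then $bj\in E(t,\gamma)$, and it suffices to show that $bj\in G$ for an arbitrary $G\in\mathcal G$. By Lemma \ref{spread}(2) and the fullness of $G$,
\begin{equation}\label{dagger}
\mbox{if } t\leq_\gamma s \mbox{ and } \dir(G,s) \mbox{ is uncountable, then } sj\in G.
\end{equation}

Case 1: $[b]\in\mathcal F$.

The member $G\cap[b]$ of $\mathcal F$ is covered by the stable sets $[bi]$ with $i\in I\cap\dir(G,b)$ and $\{bk\}$ with $k\in J\cap\dir(G,b)$. None of these belongs to $\mathcal F$. Hence $\dir(G,b)$ is uncountable, and $bj\in G$ by (\ref{dagger}).

Case 2: $[b]\notin\mathcal F$.

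Then $|b|$ is a limit ordinal greater than $|t|$, and $[b]=\bigcap_{\eta<|b|}[b\rs\eta]$. Since $\mathcal F$ is closed under countable intersections and $|b|<\omega_2$, the cofinality of $|b|$ is $\omega_1$. Choose $H\in\mathcal F$ with $H\subseteq G$ and $H\cap[b]=\emptyset$.

Let $\xi<|b|$. As $H$ meets $[b\rs\eta]$ for every $\eta<|b|$ but misses $[b]$, there are $x_n\in H$ with
$$\xi<|x_0\wedge b|<|x_1\wedge b|<\cdots<|b|.$$
They form a comb with root $b\rs\eta$ for some $\eta$ with $\xi<\eta<|b|$. By Lemma \ref{subsequence}, Remark \ref{basic}(2) and (S1), $(b\rs\eta)k\in H$ for some $k\in J$. Thus $\bigcup_{k\in J}D(H,b,k)$ is cofinal in $|b|$. On the other hand, each $D(H,b,k)$ is closed and does not contain $|b|$, so it is bounded below $|b|$. The same is then true of any countable union of these sets. We can therefore choose by recursion a strictly increasing sequence $(\eta_\nu)_{\nu<\omega_1}$ cofinal in $|b|$, with $\eta_0>|t|$, and pairwise distinct letters $k_\nu\in J$ such that
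$$y_\nu=(b\rs\eta_\nu)k_\nu\in H\qquad(\nu<\omega_1).$$

Let $P$ be the perfect set of condensation points of $\{r(k_\nu) : \nu<\omega_1\}$. For each $\mu<\omega_1$, the set $P$ lies in the closure of $\{r(k_\nu) : \nu>\mu\}$. The latter set is separable, so there is $g(\mu)<\omega_1$ such that
$$P\subseteq\cl\{r(k_\nu) : \mu<\nu<g(\mu)\}.$$
Let $\delta<\omega_1$ be a nonzero limit ordinal closed under $g$. Put $\theta_\delta=\sup_{\nu<\delta}\eta_\nu<|b|$ and $\beta=\sup_{\nu<\delta}\ell(k_\nu)<\omega_1$. Given $k\in J_\beta$, choose $c\in P\cap B_k$. By the choice of $\delta$, there are $\nu_0<\nu_1<\cdots$ cofinal in $\delta$ with $r(k_{\nu_n})\to c$. The points $y_{\nu_n}$ form a comb with root $b\rs\theta_\delta$, and the value of a regular subsequence is $(b\rs\theta_\delta)k$. Hence $(b\rs\theta_\delta)k\in H\subseteq G$.

This shows that $J_\beta\subseteq\dir(G,b\rs\theta_\delta)$. Since $t\leq_\gamma b\rs\theta_\delta$, (\ref{dagger}) gives $\theta_\delta\in D(G,b,j)$. The ordinals $\delta$ considered are unbounded in $\omega_1$, so the ordinals $\theta_\delta$ are cofinal in $|b|$. By (S2), $bj\in G$.
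\end{proof}

\begin{theorem}\label{main}
Let $Y$ be a compact space and $f : Y\longrightarrow\XX$ a continuous surjection. Then there are a closed set $Z\subseteq Y$, a node $t\in T$ and an ordinal $\alpha<\omega_1$ such that
$$K_\gamma=Z\cap f^{-1}(E(t,\gamma))$$
is compact and $f(K_\gamma)=E(t,\gamma)$ whenever $\alpha\leq\gamma<\omega_1$. Consequently, $\{\ua K_\gamma : \alpha\leq\gamma<\omega_1\}$ is a descending chain of nonempty compact saturated subsets of $Y$ with empty intersection.
\end{theorem}
\begin{proof}
Since $\XX$ is $T_1$, the fibres of $f$ are closed, and hence compact. So for every filtered family $\mathcal C$ of closed subsets of $Y$,
\begin{equation}\label{image}
f\Big(\bigcap\mathcal C\Big)=\bigcap_{C\in\mathcal C}f(C).
\end{equation}
Call $(t,\alpha,Z)$ a \emph{condition} if $t\in T$, $\alpha<\omega_1$, $Z$ is closed in $Y$ and $E(t,\alpha)\subseteq f(Z)\subseteq[t]$. For example, $(\emptyset,0,Y)$ is a condition. A condition $(s,\beta,Z')$ \emph{extends} $(t,\alpha,Z)$ if $t\leq_\alpha s$, $\alpha\leq\beta$ and $Z'\subseteq Z$. This relation is transitive.

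Claim 1: There is a condition $(t,\alpha,Z)$ such that for each of its extensions $(s,\beta,Z')$, some $x\in f(Z')$ satisfies $\rho_s(x)\leq\alpha$.

Suppose not. Then every condition $(t,\alpha,Z)$ has an extension $(s,\beta,Z')$ with $f(Z')\subseteq E(s,\alpha+1)$. Increasing $\beta$ if necessary, we may assume that $\beta>\alpha$. We define conditions $(t_\xi,\alpha_\xi,Z_\xi)$ for $\xi<\omega_1$, each extending all the earlier ones. Start with $(\emptyset,0,Y)$. At successor steps, choose an extension with
$$\alpha_{\xi+1}>\alpha_\xi\quad\mbox{and}\quad f(Z_{\xi+1})\subseteq E(t_{\xi+1},\alpha_\xi+1).$$
At a limit $\delta<\omega_1$, let $t_\delta=\bigcup_{\xi<\delta}t_\xi$, $\alpha_\delta=\sup_{\xi<\delta}\alpha_\xi$ and $Z_\delta=\bigcap_{\xi<\delta}Z_\xi$. For $\xi<\delta$ we have $t_\xi\leq_{\alpha_\xi}t_\delta$, so
$$E(t_\delta,\alpha_\delta)\subseteq E(t_\xi,\alpha_\xi)\subseteq f(Z_\xi)\subseteq[t_\xi].$$
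By (\ref{image}), $E(t_\delta,\alpha_\delta)\subseteq f(Z_\delta)\subseteq[t_\delta]$. Thus $(t_\delta,\alpha_\delta,Z_\delta)$ is a condition extending the earlier ones.

Now $b=\bigcup_{\xi<\omega_1}t_\xi$ belongs to $T$, and by compactness there is $y\in\bigcap_{\xi<\omega_1}Z_\xi$. Then $f(y)\in[b]$, so $f(y)$ has a letter $a$ at position $|b|$. For every $\xi<\omega_1$,
$$\ell(a)\geq\rho_{t_{\xi+1}}(f(y))>\alpha_\xi\geq\xi,$$
which contradicts $\ell(a)<\omega_1$.

Fix $(t,\alpha,Z)$ as in Claim 1, and let $\alpha\leq\gamma<\omega_1$. Since $E(t,\gamma)\subseteq f(Z)$, we have $f(K_\gamma)=E(t,\gamma)$.

Claim 2: $f(C)$ is $(t,\gamma)$-full for every closed set $C\subseteq Z$.

The set $f(C)$ is compact, and hence stable by Proposition \ref{compact}. Suppose that $t\leq_\gamma s$ and $E(s,\beta)\subseteq f(C)$. We may assume that $\beta\geq\gamma$. For each $i\in I_\beta$ we have $E(si,\beta)\subseteq f(C)\cap[si]$, so $(si,\beta,C\cap f^{-1}([si]))$ is a condition, and it extends $(t,\alpha,Z)$. By Claim 1, there is $x\in f(C)\cap[si]$ with $\rho_s(x)\leq\rho_{si}(x)\leq\alpha\leq\gamma$. Thus $I_\beta\subseteq\dir_\gamma(f(C),s)$, and Lemma \ref{spread}(1) gives $E(s,\gamma)\subseteq f(C)$.

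Claim 3: $K_\gamma$ is compact.

Let $\mathcal C$ be a filtered family of closed subsets of $Z$, each meeting $K_\gamma$. Then $\{f(C) : C\in\mathcal C\}\cup\{E(t,\gamma)\}$ has the FIP. By Claim 2 and Lemma \ref{full}, some $x\in E(t,\gamma)$ lies in every $f(C)$. By (\ref{image}), $x=f(y)$ for some $y\in\bigcap\mathcal C$, and then $y\in K_\gamma\cap\bigcap\mathcal C$.

Finally, $E(t,\gamma)$ is saturated in the $T_1$ space $\XX$, so $\ua K_\gamma\subseteq f^{-1}(E(t,\gamma))$. As $\bigcap_\gamma E(t,\gamma)=\emptyset$, we get $\bigcap_\gamma\ua K_\gamma=\emptyset$.
\end{proof}

By Lemma \ref{ramanathan}, Proposition \ref{compact} and Theorem \ref{main}, we obtain a negative answer to \cite[Problem 2]{KZ}.

\begin{corollary}\label{noimage}
The compact $T_1$ space $\XX$ is not a continuous image of any compact well-filtered space. In particular, it is not a continuous image of a maximal compact space or of a compact sober space.
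\end{corollary}

The next corollary answers Cameron's problem.

\begin{corollary}\label{cameron}
In every compact refinement of the topology of $\XX$, some set $E(t,\gamma)$ is compact but not closed. Hence the topology of $\XX$ is not contained in any maximal compact topology.
\end{corollary}
\begin{proof}
Let $Y$ be the set $\XX$ with a compact refinement, and apply Theorem \ref{main} to the identity mapping $Y\longrightarrow\XX$. Then the sets $K_\gamma=E(t,\gamma)$, $\alpha\leq\gamma<\omega_1$, are compact in $Y$. They form a chain of nonempty sets with empty intersection, so they cannot all be closed. By Lemma \ref{ramanathan}, $Y$ is not maximal compact.
\end{proof}

\begin{corollary}\label{largekappa}
For every cardinal $\kappa\geq 2^{\aleph_2}$, there is a compact $T_1$ space of cardinality $\kappa$ each of whose compact refinements has a non-closed compact set of cardinality $\kappa$.
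\end{corollary}
\begin{proof}
Note that $\XX$ has cardinality $2^{\aleph_2}$. Take the topological sum of $\XX$ and the one-point compactification $L$ of a discrete space of cardinality $\kappa$. In a compact refinement, both summands remain closed and compact. For a set $E(t,\gamma)$ given by Corollary \ref{cameron}, the set $E(t,\gamma)\cup L$ is compact and not closed.
\end{proof}

\section{Fr\'echet spaces and small compact sets}

In this section, we give two classes of spaces for which Cameron's problem has a positive answer. The refinement in the first proof is a variant of the one in \cite[Proposition 3]{KZ}, with the limits now selected by a well-order.

\begin{theorem}\label{frechet}
Every compact Fr\'echet topology is contained in a maximal compact topology.
\end{theorem}
\begin{proof}
Let $(Y,\tau)$ be compact and Fr\'echet. The supremum $\tau_1$ of $\tau$ and the cofinite topology is compact by Alexander's subbase theorem. It is also Fr\'echet. Indeed, let $y\in\cl_{\tau_1}M\setminus M$, so that each $\tau$-neighborhood of $y$ contains infinitely many points of $M$. Let $M_0$ be the set of points of $M$ lying in all $\tau$-neighborhoods of $y$. If $M_0$ is infinite, take an injective sequence in $M_0$. Otherwise $y\in\cl_\tau(M\setminus M_0)$, and we take a sequence in $M\setminus M_0$ that $\tau$-converges to $y$. In both cases the sequence $\tau$-converges to $y$ and takes each value finitely often, so it $\tau_1$-converges to $y$. We may therefore assume that $\tau$ is $T_1$.

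Fix a well-order of $Y$. Call an injective sequence $(y_n)$ \emph{tight with value $y$} if it $\tau$-converges to $y$ and none of its subsequences $\tau$-converges to a point preceding $y$. The value is unique, and subsequences of a tight sequence are tight with the same value. Let $\tau'$ have as a closed subbase the $\tau$-closed sets and the sets $S=\{y_n : n<\omega\}\cup\{y\}$, where $(y_n)$ is tight with value $y$. A subbasic closed set that has infinite intersection with such an $S$ contains $y$. So a subbasic family with the FIP that contains $S$ has nonempty intersection. Since $\tau$ is compact, it follows that $\tau'$ is compact. By considering tails, we see that a $\tau'$-compact set contains the value of every tight sequence lying in it.

Let $\mathcal K$ be a filtered family of nonempty $\tau'$-compact sets. Apply Lemma \ref{rudin} in $(Y,\tau)$ to obtain a minimal $\tau$-closed set $C$ meeting all of them, and let $p$ be the first point of $C$. Suppose that $p\notin K$ for some $K\in\mathcal K$. As $K\cap C$ is $\tau$-dense in $C$ and $\tau$ is Fr\'echet and $T_1$, some injective sequence in $K\cap C$ $\tau$-converges to $p$. All $\tau$-limits of its subsequences lie in $C$, so it is tight with value $p$. Hence $p\in K$, a contradiction. Thus $p\in\bigcap\mathcal K$, and Lemma \ref{kz} applies to $\tau'$.
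\end{proof}

This answers the second countable part of \cite[Problem 1]{KZ}.

\begin{corollary}
Every compact first countable topology, in particular every compact second countable topology, is contained in a maximal compact topology.
\end{corollary}

The last step of the next proof is a splitting argument of \v{C}ech--Posp\'{\i}\v{s}il type; compare its use for compact KC-spaces in \cite{AW}.

\begin{theorem}\label{small}
Every compact topology has a compact refinement in which all compact sets of cardinality less than $2^{\aleph_0}$ are closed.
\end{theorem}
\begin{proof}
Let $(Y,\tau)$ be compact. A \emph{piece} is a subset of $Y$ equipped with a compact KC topology that refines the one induced by $\tau$. Two pieces $P$ and $Q$ are \emph{compatible} if $F\cap G$ is closed in both of them whenever $F$ is closed in $P$ and $G$ is closed in $Q$. By Zorn's Lemma, there is a maximal family $\mathcal P$ of pairwise compatible pieces. Let $\tau'$ have as a closed subbase the $\tau$-closed sets and the closed subsets of the members of $\mathcal P$. Each subbasic closed set has a closed trace on each $P\in\mathcal P$. So $\tau'$ induces on $P$ its given topology, and $\tau'$ is compact by Alexander's subbase theorem. From now on, $Y$ carries $\tau'$.

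Claim 1: If $\mu$ is a compact KC topology on a set $M\subseteq Y$ that refines the subspace topology, then $(M,\mu)\in\mathcal P$.

Let $F$ be $\mu$-closed and let $G$ be a closed subset of some $P\in\mathcal P$. As $G$ is closed in $Y$, the set $F\cap G$ is $\mu$-closed. It is therefore compact, and hence closed in the KC-space $P$. The claim follows from the maximality of $\mathcal P$.

Thus $\mathcal P$ consists of all compact KC subspaces of $Y$, and these are closed in $Y$. In particular, $\mathcal P$ contains the empty set and the singletons, and it is closed under finite unions and under taking closed subsets. Call $M\subseteq Y$ \emph{$\mathcal P$-closed} if $M\cap P$ is closed for all $P\in\mathcal P$. The $\mathcal P$-closed sets are closed under intersections and finite unions, and they include all compact sets. Call $M$ \emph{large} if it is $\mathcal P$-closed and $M\notin\mathcal P$.

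Claim 2: If $M$ is large and $y\in Y$, then $M\cap C$ is large for some closed set $C$ with $y\notin C$.

Suppose that $M\cap C\in\mathcal P$ for every closed set $C$ missing $y$. Put $N=M\cup\{y\}$. The members of $\mathcal P$ contained in $N$, together with the $\mathcal P$-closed subsets of $N$ containing $y$, are the closed sets of a topology $\mu$ on $N$. By our assumption, $\mu$ refines the subspace topology. It is compact, since in a family of $\mu$-closed sets either all members contain $y$, or one member lies in $\mathcal P$ and the others have closed traces on it.

Let $L$ be $\mu$-compact. Then $L$ is compact in $Y$, and so is $\mathcal P$-closed. If $y\in L$, then $L$ is $\mu$-closed. If $y\notin L$, then every $\mu$-compact set $L'\subseteq L$ is the trace on $L$ of the $\mu$-closed set $L'\cup\{y\}$. So $\mu$ induces a compact KC topology on $L$, and $L\in\mathcal P$ by Claim 1. Again $L$ is $\mu$-closed. Hence $\mu$ is KC, and $N\in\mathcal P$ by Claim 1. But then $M=M\cap N\in\mathcal P$, a contradiction.

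Claim 3: A compact set $K$ that is not closed has cardinality at least $2^{\aleph_0}$.

Say that a relatively closed subset $F$ of $K$ \emph{attracts} a large set $M$ if $F$ meets every closed set $C$ for which $M\cap C$ is large. In that case $F\neq\emptyset$, and $F\cap C$ attracts $M\cap C$ for every such $C$. The set $K$ is large and attracts itself.

Suppose that $F$ attracts $M$. By the compactness of $K$ and Zorn's Lemma, $F$ contains a minimal relatively closed set $F'$ that attracts $M$. Pick $y\in F'$, and by Claim 2 a closed set $C_0$ missing $y$ such that $M\cap C_0$ is large. By minimality, $F'\cap C_0$ does not attract $M$. So there is a closed set $C_1$ such that $M\cap C_1$ is large and $F'\cap C_0\cap C_1=\emptyset$. Then $F'\cap C_0$ and $F'\cap C_1$ are disjoint subsets of $F$, each attracting a large set.

Starting from $K$ and repeating this step, we get a binary tree of height $\omega$ of nonempty relatively closed subsets of $K$, in which the two successors of each set are disjoint subsets of it. The intersections along its $2^{\aleph_0}$ branches are nonempty and pairwise disjoint. This proves Claim 3 and the theorem.
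\end{proof}

\begin{corollary}\label{smallspace}
Every compact topology on a set of cardinality less than $2^{\aleph_0}$ is contained in a maximal compact topology.
\end{corollary}

\begin{remark}
By Theorem \ref{small} and Corollary \ref{largekappa}, the answer to \cite[Problem 4]{KZ} is positive for $\kappa<2^{\aleph_0}$ and negative for $\kappa\geq 2^{\aleph_2}$. If $2^{\aleph_0}=2^{\aleph_2}$, as happens under Martin's Axiom with $2^{\aleph_0}>\aleph_2$, these cases cover all cardinals, and $\XX$ is a counterexample to Cameron's problem of the least possible cardinality.
\end{remark}

Finally, we show that the chain in Theorem \ref{main} cannot be replaced by a countable one. The way countable compact sets are produced below is taken from the proof in \cite{XSXZ} that core compact $\omega$-well-filtered spaces are locally compact.

\begin{corollary}
Every compact topology has a compact $\omega$-well-filtered $T_1$ refinement.
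\end{corollary}
\begin{proof}
Take the refinement of Theorem \ref{small}, which is $T_1$. Let $K_0\supseteq K_1\supseteq\cdots$ be compact, and let $U$ be an open set containing no $K_n$. By Lemma \ref{rudin}, there is a minimal closed set $C$ meeting all the compact sets $K_n\setminus U$. Choose $y_n\in C\cap(K_n\setminus U)$. If an open set $V$ meets $C$, then $C\setminus V$ misses some $K_m\setminus U$, so $y_n\in V$ for all $n\geq m$. Hence the sets $\{y_n : n\geq m\}$ are compact. Being countable, they are closed, and so they have a common point. This point lies in $\bigcap_n K_n\setminus U$.
\end{proof}

Our results leave the following cases undecided. The first is the remaining part of \cite[Problem 1]{KZ}.

\begin{question}
Is every compact, locally compact topology contained in a maximal compact topology? Is every compact sequential topology?
\end{question}

\begin{question}
Is it consistent that some compact topology on a set of cardinality less than $2^{\aleph_2}$ is contained in no maximal compact topology?
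\end{question}

\end{document}
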